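\documentclass[english,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Extremal cycles]{Extremal cycles for the isoperimetric inequalities
of Federer--Fleming and Gromov}
\author{Claude}
\date{Autonomous unpublished manuscript}

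\begin{abstract}
An integral $k$-cycle $T$ in a Banach space bounds a current of mass at most
$C\,\M(T)^{(k+1)/k}$. We prove that the best constant is attained, in every
dimension and codimension, in all finite-dimensional normed spaces, in
$L^q(0,1)$, and in $\ell^\infty$, where the inequality is Gromov's estimate of
the filling volume. The best constant valid in all Banach spaces at once is
attained as well. The same holds for convex anisotropic integrands in $\R^n$,
and in Heisenberg groups below the middle dimension. In locally compact spaces
the proof rests on a profile decomposition for cycles. In infinite dimension it
rests on an upper semicontinuity property of filling volume under
ultraproducts, which we establish without assuming any approximation property.
\end{abstract}
\maketitle

\section{Introduction}

Federer and Fleming \cite{FF} extended the isoperimetric inequality to cycles
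of arbitrary codimension in $\R^n$, with the enclosed volume replaced by the
least mass of a filling. Gromov \cite{Gromov} proved such an inequality in
every Banach space, with a constant that depends only on the dimension of the
cycle. Its case $\ell^\infty$, the filling volume inequality, is a main step in
his proof of the systolic inequality. Wenger \cite{W05} established Gromov's
inequality for the integral currents of Ambrosio and Kirchheim \cite{AK}, which
is the setting of this paper.

\begin{defn}
Let $k\ge1$ and $p=\frac{k+1}{k}$. The filling volume $\Fill(T)=\Fill_X(T)$ of
an integral $k$-cycle $T$ in a complete metric space $X$ is the infimum of the
masses $\M(S)$ of integral currents $S$ in $X$ with $\partial S=T$. The
isoperimetric constant of $X$ is
\begin{equation}\label{eq:Ck}
C_k(X)=\sup_{T\ne0}\frac{\Fill_X(T)}{\M(T)^p},
\end{equation}
with $\sup\emptyset=0$. A cycle that attains the supremum is called
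\emph{extremal}.
\end{defn}

In Euclidean space the extremal cycles are the round spheres. This is a theorem
of Almgren \cite{Almgren}, whose proof begins by constructing an extremal. For
hypersurfaces in a normed space they are the Wulff shapes, see
\cite{Busemann,Taylor}, and isoperimetric sets in Carnot groups exist by
Leonardi and Rigot \cite{LR}. For closed curves spanned by discs, sharp
constants and extremal curves in normed spaces were studied by Creutz
\cite{Creutz}. To our knowledge, existence of extremals has not been established
for cycles of dimension and codimension at least two in a general normed space,
nor for Gromov's inequalities with $k\ge2$. We prove it here. We do not compute
the constants or identify the extremals.

Two difficulties arise. First, a maximizing sequence may spread out or break
into distant pieces. We treat this by concentration compactness \cite{Lions},
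using density estimates obtained from Ekeland's principle as in \cite{AK,W05},
in the spirit of the thick--thin decomposition of \cite{W11}. Second, in
infinite dimension even a concentrated sequence has a limit only in an
ultraproduct, where new and cheaper fillings might appear. To exclude this, we
transfer fillings from the ultraproduct back to its factors. For discs, the
behavior of quadratic isoperimetric inequalities under ultralimits was studied
in \cite{LWY}. In higher dimension the known polyhedral approximation theorem
\cite{DePauw} assumes the metric approximation property, which ultraproducts may
lack. We use instead a cover by doubling balls, a device of Gromov
\cite{Gromov} and Guth \cite{Guth}. As Guth observed, the multiplicity of such
a cover may be large, but only on a set of small measure.

Section 2 collects facts about currents. Section 3 shows that a cycle with
little mass in every ball has small filling volume, and Section 4 derives a
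profile decomposition from this. In Section 5 we obtain extremals in
finite-dimensional normed spaces and in Carnot groups, and in Section 6 in
infinite-dimensional spaces. Our main results are Theorem \ref{thm:proper} and
Theorem \ref{thm:banach}, together with Corollaries \ref{cor:proper} and
\ref{cor:banach}.

\section{Integral cycles}

We refer to \cite{AK} for currents in a complete metric space $X$. The integral
$l$-currents form the group $\I_l(X)$, and those without boundary form
$\Z_l(X)$. The mass measure $\|T\|$ is tight, and $\M(T)=\|T\|(X)$. Balls
$B(x,r)$ are open.

\begin{defn}\label{def:cone}
The space $X$ admits a cone inequality in dimension $l$ if there is $c$ such that
$\Fill(T)\le c\,\diam(\spt T)\,\M(T)$ for all $T\in\Z_l(X)$ with bounded support.
\end{defn}

Throughout the paper, $X$ is complete and quasiconvex and admits cone
inequalities in dimensions $1,\dots,k$. Banach spaces do so with a constant
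that depends only on $k$, see \cite{W05}. We use the following known facts.

\begin{enumerate}
\item \emph{Slicing} \cite[Theorems 5.6, 5.7]{AK}. Let $T\in\I_l(X)$ and
$x\in X$. For almost every $r$, with $B=B(x,r)$, we have $T\res B\in\I_l(X)$, and
the slice $\partial(T\res B)-(\partial T)\res B$ has mass at most
$\frac{d}{dr}\|T\|(B(x,r))$.

\item \emph{Push-forward.} Let $f$ be Lipschitz on $\spt T$, and let $\lip f(x)$
be the limit, as $r\to0$, of its Lipschitz constant on $B(x,r)$. Then
\begin{equation}\label{eq:push}
\M(f_\#T)\le\int(\lip f)^l\,d\|T\|.
\end{equation}
Isometric embeddings preserve mass. If $T\in\Z_l(X)$ has compact support and
$f,g$ take values in a Banach space, then
\begin{equation}\label{eq:hom}
\Fill(f_\#T-g_\#T)\le(l+1)\sup_{\spt T}|f-g|
\int\max(\lip f,\lip g)^l\,d\|T\|.
\end{equation}
The filling in \eqref{eq:hom} is the image of the product $[0,1]\times T$ of
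\cite[Section 2]{W05} under the affine homotopy. In both estimates one passes
from global to local Lipschitz constants by partitioning $\spt T$.

\item \emph{Compactness} \cite[Theorems 5.2, 8.5]{AK}. A sequence in $\Z_l(X)$
whose mass measures are bounded and uniformly tight has a subsequence that
converges weakly to an integral cycle. Mass is weakly lower semicontinuous.

\item \emph{Isoperimetric inequality} \cite{W05}. There is $\gamma$, depending
only on $k$ and the cone constants, such that
\begin{equation}\label{eq:iso}
\Fill(T)\le\gamma\,\M(T)^{(l+1)/l},\qquad T\in\Z_l(X),\quad1\le l\le k.
\end{equation}

\item \emph{Convergence of fillings} \cite{W07}. If $T_j\in\Z_k(X)$ have bounded
mass and converge weakly to $T$, then $\Fill(T_j-T)\to0$.

\item \emph{Ekeland's principle} \cite{Ekeland}. The integral currents with a
given boundary form a complete metric space with distance $\M(T-T')$. Let $G$ be
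continuous and bounded below on it. Then for every $T_0$ and $\sigma>0$ there is
$T$ such that
\[
G(T)+\sigma\M(T-T_0)\le G(T_0),\qquad G(T)\le G(T-U)+\sigma\M(U)
\]
for all cycles $U$.
\end{enumerate}

In order to include anisotropic problems, we allow other functionals in place
of mass.

\begin{defn}
An \emph{$l$-volume} assigns to each $T\in\I_l(X)$ a Borel measure $\Phi_T$ so
that, for some $\Lambda\ge1$,
\[
\Lambda^{-1}\|T\|\le\Phi_T\le\Lambda\|T\|,\qquad\Phi_{T+T'}\le\Phi_T+\Phi_{T'},
\]
and $\Phi_{T\res A}=\Phi_T\res A$ whenever $T\res A$ is integral. We write
$\Phi(T)=\Phi_T(X)$. The volume is \emph{lower semicontinuous} if
$\Phi(T)\le\liminf\Phi(T_j)$ whenever cycles $T_j$ of bounded mass converge
weakly to $T$.
\end{defn}

Mass is a lower semicontinuous volume with $\Lambda=1$. In $\R^n$, every
positive continuous integrand $\varphi$ on oriented $l$-planes defines a volume
$\Phi_T=\varphi(\vec T)\|T\|$. It is lower semicontinuous if $\varphi$ is
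\emph{convex}, that is, the restriction of a convex positively homogeneous
function on $l$-vectors.

\section{Cocompactness of the filling volume}

We start with a density estimate of a standard type, cf.\ \cite[Theorem
10.6]{AK} and \cite{W05}.

\begin{lem}\label{lem:thick}
Let $1\le l\le k+1$, let $\Phi$ be an $l$-volume, and let $0<a\le\infty$. Suppose
that $R\in\I_l(X)$ satisfies
\begin{equation}\label{eq:quasi}
\Phi(R)\le\Phi(R-U)+\frac{1}{2\Lambda}\M(U)
\quad\text{for all }U\in\Z_l(X)\text{ with }\M(U)\le a.
\end{equation}
Then, with $\theta=\theta(l,\gamma,\Lambda)>0$,
\[
\|R\|(B(x,r))\ge\theta\min(r^l,a)
\quad\text{for }x\in\spt R,\ 0<r\le\dist(x,\spt\partial R).
\]
\end{lem}

\begin{proof}
Let $\beta(s)=\|R\|(B(x,s))>0$. We may assume that $\beta(r)\le a/2$. Take $s<r$
at which the slicing property holds, and write $B=B(x,s)$, $\beta=\beta(s)$.

Suppose that $V\in\I_l(X)$ satisfies $\partial V=\partial(R\res B)$ and
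$\M(V)\le\beta/(4\Lambda^2)$. The cycle $U=R\res B-V$ has mass at most
$5\beta/4\le a$, and
\[
\Phi(R)-\Phi(R-U)\ge\Phi_R(B)-\Phi(V)\ge\frac{3\beta}{4\Lambda}
>\frac{1}{2\Lambda}\M(U).
\]
This contradicts \eqref{eq:quasi}, so no such $V$ exists.

For $l\ge2$ we conclude from \eqref{eq:iso} that
$\gamma(\beta')^{l/(l-1)}\ge\beta/(4\Lambda^2)$. For $l=1$ we conclude that the
slice is a nonzero integral $0$-current, whence $\beta'\ge1$. In both cases the
nondecreasing function $\beta^{1/l}$ has derivative bounded below by a positive
constant almost everywhere on $(0,r)$. Integration gives the assertion.
\end{proof}

\begin{thm}\label{thm:coco}
For all $v,\eta>0$ there exist $\rho,\delta>0$ with the following property. If
$T\in\Z_k(X)$, $\M(T)\le v$, and $\|T\|(B(x,\rho))\le\delta$ for every $x\in X$,
then $\Fill(T)\le\eta$.
\end{thm}

\begin{proof}
Let $\theta$ be given by Lemma \ref{lem:thick} for $l=k$, $\Lambda=1$, and set
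\[
\varepsilon=\frac{\eta}{v},\quad a=\Big(\frac{\varepsilon}{4\gamma}\Big)^k,\quad
\delta=\min\Big(v,\frac{\theta a}{5}\Big),\quad
\rho=\max\Big(\frac{4\eta}{\delta},\,2a^{1/k}\Big).
\]

1. By \eqref{eq:iso}, the functional $G(R)=\M(R)+\varepsilon^{-1}\Fill(T-R)$ is
continuous on $\Z_k(X)$. Ekeland's principle, started at $T$, gives a cycle $R$
with $G(R)\le v$ and
\begin{equation}\label{eq:ek}
G(R)\le G(R')+\tfrac14\M(R-R')\quad\text{for all }R'\in\Z_k(X).
\end{equation}
In particular $\Fill(T-R)\le\eta$, so it suffices to show that $R=0$. For cycles
with $\M(U)\le a$ we have $\varepsilon^{-1}\Fill(U)\le\frac14\M(U)$. Hence $R$
satisfies \eqref{eq:quasi} with $\Phi=\M$.

2. Suppose that $x\in\spt R$. Choose $S$ with $\partial S=T-R$ and
$\M(S)\le\Fill(T-R)+\varepsilon\delta\le2\eta$. For some $r\in(\rho/2,\rho)$ the
slice $\Sigma$ of $S$ by $B=B(x,r)$ has mass at most $4\eta/\rho\le\delta$. Put
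\[
R'=R+\partial(S\res B)=R\res(X\setminus B)+T\res B+\Sigma,\qquad b=\|R\|(B).
\]
The cycle $T-R'$ bounds $S\res(X\setminus B)$, and so $G(R')\le G(R)-b+3\delta$.
Also $\M(R-R')\le b+2\delta$. Now \eqref{eq:ek} gives $b<5\delta\le\theta a$,
whereas Lemma \ref{lem:thick} gives $b\ge\theta a$. Therefore $R=0$.
\end{proof}

\section{Profile decomposition for cycles}

In this section $X$ is proper, $o\in X$ is a base point, and $D$ is a cocompact
group of isometries of $X$. We abbreviate $g_\#T$ to $gT$. The profiles are
selected by the usual rule of taking one of nearly maximal size at each step,
used for Sobolev functions in \cite{Solimini} and for functions of bounded
variation in \cite{AT}.

\begin{thm}\label{thm:pd}
Let $\Phi$ be a $D$-invariant lower semicontinuous $k$-volume, and let
$(T_j)\subset\Z_k(X)$ have bounded mass. After passing to a subsequence, there
are at most countably many $W^{(n)}\in\Z_k(X)$ and sequences
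$(g_j^{(n)})_j\subset D$ such that $d(g_j^{(n)}o,g_j^{(n')}o)\to\infty$ for
$n\ne n'$,
\begin{equation}\label{eq:energy}
\sum_n\Phi(W^{(n)})\le\liminf_{j\to\infty}\Phi(T_j),
\end{equation}
and
\begin{equation}\label{eq:rem}
\lim_{N\to\infty}\limsup_{j\to\infty}
\Fill\Big(T_j-\sum_{n\le N}g_j^{(n)}W^{(n)}\Big)=0.
\end{equation}
\end{thm}

\begin{proof}
1. Let $\M(T_j)\le v$. Suppose that $N\ge0$ sequences $(g_j^{(n)})$ have been
chosen, and write $x_j^{(n)}=g_j^{(n)}o$. Consider all vague limits of
$\|g_j^{-1}T_j\|$ along subsequences, where $g_j\in D$ and
$d(g_jo,x_j^{(n)})\to\infty$ for each $n\le N$. Let $t_N$ be the supremum of their
total masses. If $t_N=0$, we stop. Otherwise we pass to a subsequence and choose
$(g_j^{(N+1)})$ whose limit $\mu^{(N+1)}$ has mass at least $t_N/2$. If the process
does not stop, we take a diagonal subsequence. In that case $t_N\to0$, because
$\sum_n\mu^{(n)}(X)\le v$.

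2. Choose $\rho_j\to\infty$ so slowly that, for all fixed $n$ and $n'\ne n$,
\[
\rho_j/d(x_j^{(n)},x_j^{(n')})\to0,\qquad
\|T_j\|(B(x_j^{(n)},\rho_j+1))\to\mu^{(n)}(X).
\]
The mass of $T_j$ between the radii $\rho_j$ and $\rho_j+1$ then tends to zero.
By slicing, there are balls $B_j^{(n)}$ about $x_j^{(n)}$, with radii in this
range, such that $\M(\partial(T_j\res B_j^{(n)}))\to0$. For large $j$ these slices
bound currents $V_j^{(n)}$ with $\M(V_j^{(n)})\to0$. Indeed, for $k\ge2$ this
follows from \eqref{eq:iso}, and for $k=1$ the slices eventually vanish. Define
the cycles
\[
T_j^{(n)}=T_j\res B_j^{(n)}-V_j^{(n)}.
\]
The mass measures of $(g_j^{(n)})^{-1}T_j^{(n)}$ converge vaguely to $\mu^{(n)}$
without loss of mass, so they are uniformly tight. Along a further diagonal
subsequence these cycles converge weakly to cycles $W^{(n)}$, and by property (5)
\begin{equation}\label{eq:piece}
\Fill(T_j^{(n)}-g_j^{(n)}W^{(n)})\to0.
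\end{equation}
For fixed $N$ the balls $B_j^{(n)}$, $n\le N$, are eventually disjoint. Hence
$\sum_{n\le N}\Phi(T_j^{(n)})\le\Phi(T_j)+o(1)$, which gives \eqref{eq:energy}.

3. The cycle $Q_j=T_j-\sum_{n\le N}T_j^{(n)}$ differs by $o(1)$ in mass from the
restriction of $T_j$ to the complement of these $N$ balls. Fix $\rho$. If
$B(x_j,\rho)$ meets this complement, then $d(x_j,x_j^{(n)})\to\infty$ for $n\le N$.
Since $x_j$ lies within bounded distance of the orbit $Do$, the definition of
$t_N$ yields
\[
\limsup_{j\to\infty}\,\sup_{x\in X}\|Q_j\|(B(x,\rho))\le t_N.
\]
Given $\eta>0$, take $\rho,\delta$ from Theorem \ref{thm:coco} for the mass bound
$v+1$. As soon as $t_N<\delta$, we have $\limsup_j\Fill(Q_j)\le\eta$. Together
with \eqref{eq:piece}, this proves \eqref{eq:rem}.
\end{proof}

\section{Extremal cycles in locally compact spaces}

Let $\Phi$ be a $k$-volume and $\Psi$ a $(k+1)$-volume, with a common constant
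$\Lambda$, and assume that $\Z_k(X)\ne\{0\}$. Consider the problem
\begin{equation}\label{eq:problem}
C=\sup_{T\in\Z_k(X)\setminus\{0\}}\frac{F(T)}{\Phi(T)^p},\qquad
F(T)=\inf\{\Psi(S):\partial S=T\}.
\end{equation}
The functional $F$ is subadditive and $\Lambda^{-1}\Fill\le F\le\Lambda\Fill$, so
that $0<C<\infty$. If both volumes are mass, then $C=C_k(X)$. The next lemma does
not require local compactness.

\begin{lem}\label{lem:shape}
Suppose that $T$ attains \eqref{eq:problem} and $\Phi(T)=1$. Then $\spt T$ is
compact and connected, and there are $\theta,r_0>0$ such that
$\|T\|(B(x,r))\ge\theta r^k$ for $x\in\spt T$ and $r\le r_0$.
\end{lem}

\begin{proof}
If $U$ is a cycle and $\Phi(T-U)\le1$, then
\[
C-\Lambda\Fill(U)\le F(T-U)\le C\,\Phi(T-U)^p\le C\,\Phi(T-U).
\]
Thus $\Phi(T)\le\Phi(T-U)+\Lambda C^{-1}\Fill(U)$ for every cycle $U$. By
\eqref{eq:iso}, Lemma \ref{lem:thick} applies with $a=(C/(2\gamma\Lambda^2))^k$ and
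gives the density bound. As $\M(T)$ is finite, the support is totally bounded,
hence compact.

If the support were the union of two disjoint nonempty compact sets, the
restrictions of $T$ to them would be cycles with volumes $s$ and $1-s$, where
$0<s<1$. This would give $C\le C(s^p+(1-s)^p)<C$.
\end{proof}

\begin{thm}\label{thm:proper}
Let $X$ be proper, with a cocompact group of isometries $D$ that preserves $\Phi$
and $\Psi$, and let $\Phi$ be lower semicontinuous. Assume that for each
$\lambda>0$ some bijection of $X$ multiplies distances by $\lambda$, $\Phi$ by
$\lambda^k$, and $\Psi$ by $\lambda^{k+1}$. Then the supremum in
\eqref{eq:problem} is attained.

Moreover, let $\Phi(T_j)=1$ and $F(T_j)\to C$. Then, along a subsequence,
$\Fill(g_jT_j-W)\to0$ for some $g_j\in D$ and some extremal $W$ with $\Phi(W)=1$.
\end{thm}

\begin{proof}
By dilation, there is a maximizing sequence with $\Phi(T_j)=1$. Apply Theorem
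\ref{thm:pd} to any such sequence. From \eqref{eq:rem}, the subadditivity of $F$,
and \eqref{eq:energy} we get
\[
C\le\sum_nF(W^{(n)})\le C\sum_n\Phi(W^{(n)})^p,\qquad\sum_n\Phi(W^{(n)})\le1.
\]
Since $p>1$, exactly one profile $W$ is nonzero, and it satisfies $\Phi(W)=1$,
$F(W)=C$. The convergence now follows from \eqref{eq:rem}.
\end{proof}

\begin{cor}\label{cor:proper}
The conclusions of Theorem \ref{thm:proper} hold in each of the following cases:
\begin{enumerate}
\item[(a)] $X$ is a normed space of finite dimension $n>k$, with mass;
\item[(b)] $X=\R^n$, $n>k$, and $\Phi,\Psi$ are given by positive continuous
integrands, the first of which is convex;
\item[(c)] $X$ is a Carnot group with a Carnot--Carath\'eodory distance, with mass,
provided that \eqref{eq:iso} holds and $\Z_k(X)\ne\{0\}$. This includes the
Heisenberg group $\mathbb H^n$ for $1\le k<n$.
\end{enumerate}
\end{cor}

\begin{proof}
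We use left translations and dilations. Only the cone inequalities in (c) need
comment. Basso, Wenger and Young \cite{BWY} prove that, in a complete quasiconvex
space of finite Nagata dimension, Lipschitz $k$-connectedness implies
\eqref{eq:iso}, and \eqref{eq:iso} implies the cone inequalities in dimensions
$1,\dots,k$. Carnot groups are geodesic and doubling, so they are such spaces.
The group $\mathbb H^n$ is Lipschitz $(n-1)$-connected \cite{WY} and contains a
bi-Lipschitz copy of $\R^n$.
\end{proof}

\begin{rem}
Extremals need not lie in a $(k+1)$-plane, so the problem does not reduce to
Wulff's. In case (b) take $n=3$, $k=1$, and let both integrands be the sum of the
absolute values of the coordinates. The hexagon with successive sides
$e_1,e_2,e_3,-e_1,-e_2,-e_3$ has $\Phi=6$. Its projection to each coordinate plane
bounds a unit square, so $F\ge3$ and $C\ge1/12$. On a plane with unit normal
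$\nu$, the first integrand is the support function of a polygon of area
$4|\nu|_1$, and the second equals $|\nu|_1$. Wulff's inequality therefore gives
$F\le\Phi^2/16$ for every planar cycle.
\end{rem}

\section{Extremal cycles in Banach spaces}

From now on all volumes are mass, and $m=k+1$. Let $X_j$ be Banach spaces and let
$\omega$ be a free ultrafilter on $\N$. The ultraproduct $X_\omega$ consists of the
classes $[x_j]$ of bounded sequences, with norm $\lim_\omega|x_j|$, see
\cite{Heinrich}. A \emph{test sequence} is a uniformly bounded, uniformly Lipschitz
sequence of maps $\phi_j:X_j\to\R^N$. Its limit is the map
$\phi_\omega([x_j])=\lim_\omega\phi_j(x_j)$.

\begin{defn}\label{def:conv}
Let $Z_j\in\Z_k(X_j)$ and $Z\in\Z_k(X_\omega)$ have compact supports. We write
$Z_j\Rightarrow Z$ if there are a compact set $K\supset\spt Z$, which can be
covered by $O(r^{-k})$ balls of radius $r$ as $r\to0$, and a finite measure $\nu$
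on $K$, such that every test sequence satisfies
\begin{enumerate}
\item[(i)] $\lim_\omega\sup_{\spt Z_j}|\phi_j|\le\sup_K|\phi_\omega|$;
\item[(ii)] $\lim_\omega\int|\phi_j|\,d\|Z_j\|\le\int|\phi_\omega|\,d\nu$;
\item[(iii)] $\lim_\omega\Fill_{\R^N}(\phi_{j\#}Z_j-\phi_{\omega\#}Z)=0$.
\end{enumerate}
\end{defn}

This relation is preserved under sums and differences. We first transfer fillings
from $X_\omega$ to $X_j$ at the cost of a constant factor.

\begin{lem}\label{lem:transfer}
If $Z_j\Rightarrow Z$, then
$\lim_\omega\Fill_{X_j}(Z_j)\le c_k\Fill_{X_\omega}(Z)$, where $c_k$ depends only
on $k$.
\end{lem}

\begin{proof}
1. Start with any filling of $Z$. Ekeland's principle gives a filling $S$, of no
larger mass, that satisfies \eqref{eq:quasi} with $\Phi=\M$ and $a=\infty$. By
Lemma \ref{lem:thick}, a $2r$-separated subset of $\spt S$ at distance at least $r$
from $K$ has $O(r^{-m})$ points. Hence $K'=K\cup\spt S$ is compact and has
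$r$-nets with $O(r^{-m})$ points.

For $i\ge1$ take the uniform probability measure on such a $2^{-i}$-net, and let
$\mu_0$ be the sum of these measures with weights $2^{-i}$. There is $c>0$ with
$\mu_0(B(x,r))\ge cr^{m+1}$ for $x\in K'$ and $r\le1$. Fix $\varepsilon,\delta>0$
and put
\[
\mu=\|S\|+\varepsilon(\nu+\mu_0),\qquad A=18^{m+2}.
\]
Every $x\in K'$ has arbitrarily small radii $r$ for which
\begin{equation}\label{eq:doubling}
\mu(B(x,18r))\le A\,\mu(B(x,r)),
\end{equation}
since otherwise $\mu(B(x,r))=O(r^{m+2})$. By compactness and Vitali's lemma, there
are disjoint balls $B_i=B(y_i,r_i)$, $1\le i\le N$, that satisfy
\eqref{eq:doubling}, such that $\delta>r_1\ge\dots\ge r_N$ and the balls $3B_i$
cover $K'$.

2. We claim that
\begin{equation}\label{eq:mult}
\int\Big(\sum_i1_{6B_i}\Big)^m d\mu\le c_k\,\mu(K').
\end{equation}
For $h\ge0$ let $h^*(x)$ be the largest $\mu$-average of $h$ over a ball $6B_i$
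that contains $x$. By Vitali's lemma and \eqref{eq:doubling}, the operator
$h\mapsto h^*$ has weak type $(1,1)$ with constant $A$. It is a contraction on
$L^\infty$, so it is bounded on $L^p(\mu)$ by a constant that depends only on $k$.
The balls $B_i$ are disjoint, and therefore
\[
\int h\sum_i1_{6B_i}\,d\mu\le A\sum_i\int_{B_i}h^*\,d\mu
\le A\,\mu(K')^{1/m}\|h^*\|_{L^p(\mu)}.
\]
The exponents $p$ and $m$ are conjugate, so \eqref{eq:mult} follows by duality.

3. On $X_\omega$ define
\[
\chi^i(x)=\min\Big(1,\Big(5-\frac{|x-y_i|}{r_i}\Big)_+\Big),\qquad
\phi^i=\chi^i\prod_{l<i}(1-\chi^l),
\]
\[
\psi(x)=\sum_i\min\Big(1,\Big(6-\frac{|x-y_i|}{r_i}\Big)_+\Big).
\]
On $\Omega=\bigcup_i4B_i$ we have $\sum_i\phi^i=1$ and $1\le\psi\le\sum_i1_{6B_i}$.
Let $w_1,\dots,w_N$ be points of any Banach space such that
\begin{equation}\label{eq:w}
|w_i-w_l|\le11r_i\quad\text{whenever }i<l\text{ and }|y_i-y_l|\le10r_i.
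\end{equation}
We show that
\begin{equation}\label{eq:lip}
\lip\Big(\sum_i\phi^iw_i\Big)\le22\,\psi\quad\text{on }\Omega.
\end{equation}
Fix $x\in\Omega$, and let $I=\{i:|x-y_i|\le5r_i\}$ and $w_*=w_{\max I}$. Then
$\#I\le\psi(x)$, and $|w_i-w_*|\le11r_i$ for $i\in I$. Near $x$ the map in
\eqref{eq:lip} equals $w_*+\Pi((\chi^i)_{i\in I})$, where, with all indices in $I$,
\[
\Pi(t)=\sum_it_i\prod_{l<i}(1-t_l)\,(w_i-w_*).
\]
Its partial derivatives are
\[
\partial_i\Pi=\prod_{l<i}(1-t_l)
\Big[w_i-w_*-\sum_{h>i}t_h\prod_{i<l<h}(1-t_l)\,(w_h-w_*)\Big].
\]
On $[0,1]^I$ the coefficients in the inner sum add up to at most $1$, and
$r_h\le r_i$ for $h>i$. Thus $|\partial_i\Pi|\le22r_i$. Since $\chi^i$ is
$r_i^{-1}$-Lipschitz, \eqref{eq:lip} follows.

4. Write $y_i=[y_{i,j}]$. Define $\phi_j=(\phi_j^1,\dots,\phi_j^N)$, $\psi_j$ and
$\Omega_j$ on $X_j$ by the same formulas, with the centers $y_{i,j}$. Then
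$(\phi_j)$ and $(\psi_j^k)$ are test sequences, with limits
$\phi=(\phi^1,\dots,\phi^N)$ and $\psi^k$. Let $J_j:\R^N\to X_j$ be the linear map
with $J_je_i=y_{i,j}$. We split
\begin{equation}\label{eq:split}
Z_j=\big(Z_j-(J_j\phi_j)_\#Z_j\big)+J_{j\#}\big(\phi_{j\#}Z_j-\phi_\#Z\big)
+\partial(J_j\phi)_\#S
\end{equation}
and estimate the three terms.

Applying (i) to the functions $\min(4,\min_i|x-y_{i,j}|/r_i)$, we find that
$\spt Z_j\subset\Omega_j$ for $\omega$-almost all $j$. On $\Omega_j$ we have
$|J_j\phi_j(x)-x|\le5\delta$, and Step 3, carried out in $X_j$, gives
$\lip(J_j\phi_j)\le22\psi_j$. By \eqref{eq:hom}, (ii) and \eqref{eq:mult}, the
filling volume of the first term has $\omega$-limit at most
\[
5m\,22^k\,\delta\int\psi^k\,d\nu\le c_k\,\delta\,\varepsilon^{-1}\mu(K').
\]
The filling volume of the second term tends to zero by (iii), because the maps
$J_j$ are uniformly bounded. Finally, the points $w_i=y_{i,j}$ satisfy
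\eqref{eq:w} for $\omega$-almost all $j$. For these $j$, \eqref{eq:push},
\eqref{eq:lip} and \eqref{eq:mult} give $\M((J_j\phi)_\#S)\le c_k\mu(K')$.

Consequently,
\[
\lim_\omega\Fill(Z_j)\le c_k\Big(1+\frac{\delta}{\varepsilon}\Big)
\big(\M(S)+\varepsilon\nu(K)+\varepsilon\big).
\]
It remains to let $\delta\to0$ and then $\varepsilon\to0$.
\end{proof}

The factor $c_k$ will do no harm, since Lemma \ref{lem:transfer} is needed only
for a small part of the filling. The rest can be moved into a finite-dimensional
subspace.

\begin{lem}\label{lem:poly}
Let $Y$ be a Banach space, $S\in\I_m(Y)$, and $\eta>0$. There is an integral
polyhedral chain $P$ in $Y$ with $\M(P)\le\M(S)+\eta$ and
$\Fill(\partial S-\partial P)\le\eta$.
\end{lem}

\begin{proof}
Let $\varepsilon>0$. By \cite[Theorem 4.5]{AK} and \cite[Lemma 4]{Kirchheim},
\[
S=\sum_if_{i\#}\cur{E_i},\qquad\M(S)=\sum_i\M(f_{i\#}\cur{E_i}),
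\]
where $E_i$ is a compact subset of an oriented $m$-dimensional normed space
$V_i$ and $f_i:E_i\to Y$ is $(1+\varepsilon)$-bi-Lipschitz. Pieces are repeated
according to multiplicity. We keep finitely many terms, so that the others have
total mass less than $\varepsilon$.

Consider one term, and omit its index. Let $|\cdot|$ also denote the multiple of
Lebesgue measure on $V$ given by mass, so that
$|E|\le(1+\varepsilon)^m\M(f_\#\cur E)$. Extend $f$ to an $L$-Lipschitz map
$V\to Y$, for some $L$ \cite{JLS}, and let $f_\tau$ be its mollification at scale
$\tau$. Then $\|Df_\tau\|\le L$ and $\|D^2f_\tau\|\le cL/\tau$. If $x$ is a density
point of $E$ and $\sigma>0$ is fixed, then
\[
|f_\tau(x+\sigma\tau e)-f_\tau(x)|\le(1+\varepsilon+o(1))\,\sigma\tau
\quad\text{as }\tau\to0,
\]
uniformly over unit vectors $e$. Indeed, in the convolution integral both
arguments of $f$ lie in $E$, except on a set of weight $o(1)$. By Taylor's
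formula $\limsup_{\tau\to0}\|Df_\tau(x)\|\le1+\varepsilon+cL\sigma$, and we may
let $\sigma\to0$.

Given $\varepsilon'>0$, choose a finite union of dyadic cubes $Q$ with
$L^m|E\triangle Q|<\varepsilon'$. Let $g$ be the piecewise affine interpolant of
$f_\tau$ on a regular triangulation of $Q$. Take $\tau$ small and then the
triangulation fine. Fatou's lemma, \eqref{eq:push} and \eqref{eq:hom} give
\[
\M(g_\#\cur Q)\le(1+\varepsilon)^m|E|+2\varepsilon',\qquad
\Fill(f_\#\partial\cur Q-g_\#\partial\cur Q)\le\varepsilon'.
\]

Let $P=\sum_ig_{i\#}\cur{Q_i}$, the sum being over the terms kept, and let
$\varepsilon'$ be $\varepsilon$ divided by their number. The integral current
$S-\sum_if_{i\#}\cur{Q_i}$ has mass at most $2\varepsilon$. Hence
$\Fill(\partial S-\partial P)\le3\varepsilon$, while
$\M(P)\le(1+\varepsilon)^{2m}\M(S)+2\varepsilon$. For small $\varepsilon$ this
proves the lemma.
\end{proof}

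\begin{thm}\label{thm:banach}
Let $\mathcal X$ be a class of Banach spaces that is closed under ultraproducts
and contains a space of dimension greater than $k$. Let
$C=\sup_{X\in\mathcal X}C_k(X)$. Then there are $X\in\mathcal X$ and
$T\in\Z_k(X)$, with compact connected support, such that $\M(T)=1$ and
$\Fill_X(T)=C$.
\end{thm}

\begin{proof}
1. We have $0<C\le\gamma$. Choose $X_j\in\mathcal X$ with $C_j:=C_k(X_j)\to C$. The
functional $G_j(T)=C_j\M(T)^p-\Fill(T)$ is nonnegative on $\Z_k(X_j)$. By scaling,
it is at most $j^{-2}$ at some cycle of unit mass. Ekeland's principle with
$\sigma=1/j$ gives cycles $T_j$ with $\M(T_j)\to1$, $\Fill(T_j)\to C$, and
\[
C_j\big(\M(T_j)^p-\M(T_j-U)^p\big)\le\Fill(U)+\M(U)/j
\]
for all cycles $U$. For large $j$ this implies
\[
\M(T_j)-\M(T_j-U)\le\frac2C\Big(\gamma\M(U)^{1/k}+\frac1j\Big)\M(U).
\]
Thus \eqref{eq:quasi} holds with $a=r_0^k$, where $r_0=C/(8\gamma)$, and
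\begin{equation}\label{eq:uniform}
\|T_j\|(B(x,r))\ge\theta r^k\quad\text{for }x\in K_j:=\spt T_j,\ r\le r_0.
\end{equation}
In particular, for $r\le r_0$ the set $K_j$ can be covered by $O(r^{-k})$ balls of
radius $r$, uniformly in $j$.

The diameters of $K_j$ are bounded. Otherwise, along a subsequence, $K_j$ would
split into two nonempty sets at distance greater than $r_0$. These would carry
cycles with masses $s_j,s_j'\ge\theta r_0^k$ and $s_j+s_j'\to1$. Then
$\Fill(T_j)\le C_j(s_j^p+(s_j')^p)$ would contradict $\Fill(T_j)\to C$. After
translation we may assume that $0\in K_j$.

2. By Gromov's compactness theorem \cite[Section 6]{Gromov81}, after passing to a
subsequence, there are isometric embeddings $\iota_j$ of the sets $K_j$ into one
compact set $H\subset\ell^\infty$. Passing to a further subsequence, we may assume
that $\iota_j(K_j)$ converges to a set $K$ in the Hausdorff distance, that
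$T_j'=\iota_{j\#}T_j$ converges weakly to a cycle $T'$, and that $\|T_j'\|$
converges weakly to a measure $\nu'$. Both $T'$ and $\nu'$ are supported in $K$,
and
\begin{equation}\label{eq:linfty}
\M(T')\le1,\qquad\Fill_{\ell^\infty}(T_j'-T')\to0.
\end{equation}

Fix a free ultrafilter $\omega$. For $z\in K$ choose $z_j\in\iota_j(K_j)$ with
$z_j\to z$, and put $\iota(z)=[\iota_j^{-1}(z_j)]$. This defines an isometric
embedding $\iota:K\to X_\omega$. Let $T=\iota_\#T'$.

We verify that $T_j\Rightarrow T$, with the set $\iota(K)$ and the measure
$\iota_\#\nu'$. The covering bound passes from $K_j$ to $K$. Given a test sequence,
extend the maps $\phi_j\circ\iota_j^{-1}$ to uniformly bounded, uniformly Lipschitz
maps $\tilde\phi_j:\ell^\infty\to\R^N$. Along $\omega$ they converge pointwise, and
so uniformly on $H$, to a map $\tilde\phi$ that equals $\phi_\omega\circ\iota$ on
$K$. This gives (i) and (ii). For (iii) write
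\[
\phi_{j\#}T_j-\phi_{\omega\#}T=\tilde\phi_{j\#}(T_j'-T')
+(\tilde\phi_{j\#}T'-\tilde\phi_\#T')
\]
and use \eqref{eq:linfty} and \eqref{eq:hom}.

3. Let $S$ be any filling of $T$ in $X_\omega$, let $\eta>0$, and take $P$ from
Lemma \ref{lem:poly}. It lies in a finite-dimensional subspace $E\subset X_\omega$.
Representatives of a basis of $E$ define linear maps $L_j:E\to X_j$ with
$[L_jx]=x$, and so $\lim_\omega\|L_j\|\le1$. For each test sequence,
$\phi_j\circ L_j\to\phi_\omega$ along $\omega$, uniformly on compact subsets of $E$.
In view of \eqref{eq:hom}, it follows that $L_{j\#}\partial P\Rightarrow\partial P$,
with the set $\spt\partial P$ and the measure $\|\partial P\|$.

Thus $T_j-L_{j\#}\partial P\Rightarrow T-\partial P$, and Lemma \ref{lem:transfer}
yields
\begin{align*}
C=\lim_\omega\Fill(T_j)
&\le\lim_\omega\M(L_{j\#}P)+\lim_\omega\Fill(T_j-L_{j\#}\partial P)\\
&\le\M(S)+\eta+c_k\eta.
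\end{align*}
Hence $\Fill(T)\ge C$. On the other hand $X_\omega\in\mathcal X$, so
$\Fill(T)\le C\M(T)^p\le C$. Therefore $\M(T)=1$ and $\Fill(T)=C$. The assertion
about the support follows from Lemma \ref{lem:shape}.
\end{proof}

\begin{cor}\label{cor:banach}
For every $k\ge1$, each of the following constants is attained by a cycle with
compact connected support:
\begin{enumerate}
\item[(a)] the supremum of $C_k(X)$ over all Banach spaces $X$, in some separable
Banach space;
\item[(b)] $C_k(L^q(0,1))$, for $1\le q<\infty$;
\item[(c)] $C_k(\ell^\infty)$, the best constant in Gromov's filling volume
inequality for integral cycles.
\end{enumerate}
\end{cor}

\begin{proof}
Passing to a closed subspace that contains $\spt T$ does not decrease the filling
volume of $T$. Thus (a) follows from Theorem \ref{thm:banach} on taking the closed
span of the support.

For (b), the class of all $L^q$-spaces is closed under ultraproducts
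\cite{Heinrich}. The extremal cycle of this class has compact support, so it lies
in a separable subspace that is again an $L^q$-space. Such a space is isometric to
the range of a contractive projection in $L^q(0,1)$, and an embedding of this kind
preserves filling volumes.

For (c), carry out Step 1 of the last proof, and Step 2 up to \eqref{eq:linfty},
with $X_j=\ell^\infty$. Both $\iota_j$ and its inverse extend to $1$-Lipschitz maps
of $\ell^\infty$ into itself, so $\Fill(T_j')=\Fill(T_j)$. By \eqref{eq:linfty},
$\Fill(T')=C_k(\ell^\infty)$ and $\M(T')\le1$. Hence $T'$ is extremal, and Lemma
\ref{lem:shape} applies to it.
\end{proof}

\begin{rem}
The extremal in Corollary \ref{cor:banach}(c) is a compact metric space carrying
an integral cycle. We do not assert that it is a Riemannian manifold, or that the
supremum over Riemannian manifolds alone has the same value. Our arguments also do
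not decide whether $C_k(X)$ is attained in $X$ itself for an arbitrary
infinite-dimensional space $X$.
\end{rem}

\end{document}
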